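# Provable discovery of the fixed points of a Hodgkin-Huxley-type neuron from one voltage burst using an artificial neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Hodgkin-Huxley-type model with two gating variables whose nonlinear functions, conductances and time constants are unknown. Numerical work has shown that a network trained on its oscillations can find a fixed point absent from the data. We prove that the voltage of a single bursting or chaotic trajectory suffices. It determines a smooth model at every voltage crossed at two different states in the same direction, and it determines an analytic model everywhere. No genericity or excitation condition is required. We construct a network, trained by one linear least squares problem, that recovers the fixed points, their eigenvalues and the bistability with guaranteed accuracy. From $N$ noisy samples of one burst cycle the error is $N^{-1/2+o(1)}$ at repeatedly crossed voltages, with an optimal exponent, and a negative power of $N$ elsewhere. Two spikes per period are enough and one is not: a simple spiking trace is compatible with any sum and any product of the eigenvalues.

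## 1. Introduction

Neural networks trained on trajectories often reproduce behavior that the training data did not contain. Reservoir computers can infer unseen attractors [1], and hybrid biophysical models can learn channel kinetics from stimulated voltage recordings [2]. For a Hodgkin-Huxley-type neuron, Kuptsov, Stankevich and Bagautdinova [3] found that a network trained on oscillations acquires the fixed point and its eigenvalues, even when this point is stable and coexists with bursting. They used all three variables at a thousand parameter values. Kuptsov and Stankevich [4] later reduced the data to one period of the slow gating variable, but their method did not recover the slow dynamics from the voltage. These findings are numerical. They leave open whether the oscillations determine the fixed point or the training merely happens to select it.

Here we answer this question for a class of systems that contains both models of [3], using only the voltage at one parameter value. Every recurrent motion, other than rest and cycles with one maximum per period, determines an analytic model of this class (Theorem 1). An explicit network recovers the unseen fixed points and cycles with error bounds (Theorem 2). Simple spiking does not determine the eigenvalues (Theorem 3). With four overlapping spikes, uniqueness survives an unknown monotone distortion of the signal (Theorem 4).

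Several theoretical approaches are close to ours. Göring et al. [5] showed that black-box reconstruction does not in general extend to unseen basins without structural priors. Shumaylov et al. [6] proved that a fully observed chaotic trajectory in $\mathbb R^d$ determines an analytic field if the attractor has dimension above $d-1$, and obtained stability bounds under mixing. Chen and Inubushi [7] bound the error of extrapolation in a parameter, given readouts that are accurate beyond the training set. Adaptive observers and feedback identification estimate finitely many neuron parameters under excitation conditions [8, 9]. Structural identifiability of unknown functions has been studied through input-output equations [10].

Our result differs in that it treats several unknown functions and one scalar trajectory, which may be periodic. The richness of the data is proved rather than assumed. It comes from a self-intersection of the trajectory in the plane of voltage and its derivative. We borrow the output injection form of Krener and Isidori [11], the practice of smoothing data before fitting an equation [12], and the idea of eliminating an unknown function by comparing moments at which its argument takes the same value [13, 14].

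Section 2 describes the system and the geometry of its oscillations. Section 3 defines the network and its training, Section 4 proves the theorems, and Section 5 summarizes the results and their limits.

## 2. Modeled system

For $V>V_K$ consider

$$
\begin{aligned}
\tau\dot V&=-I(V)-(g_Kn+g_SS)(V-V_K),\\
\dot n&=\lambda_1[n_\infty(V)-n],\\
\dot S&=\lambda_2[S_\infty(V)-S].
\end{aligned}\tag{1}
$$

The smooth functions $I,n_\infty,S_\infty$ and the positive constants $\tau,g_K,g_S,\lambda_1\ne\lambda_2$ are unknown. The potential $V_K$ is taken as known until Theorem 4. The beta-cell model [15] and its bistable modification [16], both studied in [3], have $I=I_{Ca}$ and $I=I_{Ca}+I_{K2}$, respectively, with $\lambda_1=46.5\ \mathrm s^{-1}$ and $\lambda_2=1/35\ \mathrm s^{-1}$. Their functions are real analytic.

The variables $v=\ln(V-V_K)$, $y_1=-g_Kn/\tau$, $y_2=-g_SS/\tau$ satisfy

$$
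\dot v=a(v)+y_1+y_2,\qquad \dot y_j=h_j(v)-\lambda_jy_j, \tag{2}
$$

where $a=-I/[\tau(V-V_K)]$, $h_1=-\lambda_1g_Kn_\infty/\tau$ and $h_2=-\lambda_2g_SS_\infty/\tau$. The Hindmarsh-Rose model also has the form (2).

Since $\lambda_1\neq\lambda_2$, the triple $(v,u,w)=(v,\dot v,\ddot v)$ is a global coordinate system, and we call it the state. Applying $(D+\lambda_1)(D+\lambda_2)$, with $D=d/dt$, to the first equation gives

$$
D^3v+D^2F_2(v)+DF_1(v)+F_0(v)=0, \tag{3}
$$

$$
\begin{aligned}
F_2&=(\lambda_1+\lambda_2)v-a,\\
F_1&=\lambda_1\lambda_2v-(\lambda_1+\lambda_2)a-h_1-h_2,\\
F_0&=-\lambda_1\lambda_2a-\lambda_2h_1-\lambda_1h_2 .
\end{aligned}\tag{4}
$$

Relations (4) can be solved for $a,h_1,h_2$, so every triple $F$ occurs. Equation (3) depends only on $f=(f_0,f_1,f_2)=(F_0,F_1',F_2')$:

$$
D^3v+L_vf=0,\qquad L_vf=f_2(v)\ddot v+f_2'(v)\dot v^2+f_1(v)\dot v+f_0(v). \tag{5}
$$

By a *model* we mean a smooth triple $f$ on an open interval $U$. Its fixed points are the states $(v_*,0,0)$ with $f_0(v_*)=0$. Their eigenvalues are the roots of

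$$
\chi(\mu)=\mu^3+f_2(v_*)\mu^2+f_1(v_*)\mu+f_0'(v_*). \tag{6}
$$

Integrating (3) over a period gives $\int f_0(v)\,dt=0$. Hence every cycle passes through the voltage of some fixed point.

A solution defined for $t\ge0$ is *recurrent* if its state tends to the initial state along a sequence of times going to infinity. It then returns in the same way to each later state. Cycles are recurrent. By Poincaré's theorem, so is almost every trajectory for any invariant probability measure. From now on $v(t)$ is a nonconstant recurrent solution.

If $\dot v=\ddot v=0$ at some moment, then $D^3v=-f_0(v)\ne0$, because the state is not a fixed point. Thus each zero of $\dot v$ is either a nondegenerate extremum or a cubic inflection, which we call a *pause*. No pause occurs at a zero of $f_0$.

A *lap* is the monotone piece between consecutive extrema. We number laps in time, and for a cycle we identify those that differ by a period. Lap $k$ *crosses* the levels $c$ in its open range $R_k$, with velocity $u_k(c)$. By uniqueness of solutions, distinct laps have no common interior state. In particular, at most one lap pauses at a given level. We need three more notions.

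- The *band* $B$ is the open set of levels crossed by two distinct laps of the same direction.
- A *node* is a level crossed by two distinct laps with the same nonzero velocity.
- A *cusp* is a level at which $v$ has both a pause and an extremum. It is *attached* to a component of $B$ if that component contains the levels visited just before and after the extremum.

At a node or a cusp, two states have equal $(v,u)$ and different $w$.

**Lemma 1.**

(a) *Each level in $B$ is crossed by at least two rising and two falling laps.*

(b) *$B$ is empty exactly when $v$ is periodic with one maximum per period. If $v$ is not periodic, then $B=(\inf v,\sup v)$.*

(c) *Every component of $B$ contains a node or has a cusp attached.*

*Proof.* Crossings of a level alternate in direction, which gives (a) for cycles. A cycle with one maximum has $B=\emptyset$. If there are more maxima, a level just below the lowest one is crossed at least four times per period. A nonperiodic solution keeps returning near all its earlier values, so it crosses every level in $(\inf v,\sup v)$ infinitely often. This proves (a) and (b).

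For (c), suppose that a component $B_0$ has no node and no attached cusp.

*Step 1: overlapping laps are ordered.* Let $i,j$ be distinct laps of the same direction whose overlap $R_i\cap R_j$ meets $B_0$. The overlap then lies in $B_0$. The velocities never agree on it, so we may assume $|u_i|<|u_j|$ there. If an endpoint of $R_j$ belonged to $R_i$, both velocities would vanish at it, giving an attached cusp. Hence $R_i\subset R_j$. We write $i\prec j$ for this situation.

*Step 2: $k+2\prec k$ is impossible.* Suppose it holds. By symmetry let these laps rise, to maxima $M_{k+2}\le M_k$. Laps $k+1$ and $k+3$ overlap just below $M_{k+2}$, inside $R_{k+2}\subset B_0$, so they are ordered.

If $M_{k+2}<M_k$, then $R_{k+1}\not\subset R_{k+3}$, and therefore $k+3\prec k+1$. If the maxima are equal, their accelerations differ. Both laps adjacent to a maximum $M$ with acceleration $w$ satisfy $u^2\sim2|w|(M-c)$ as $c\uparrow M$. The slower arrival is thus followed by the slower departure, and again $k+3\prec k+1$.

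By induction $k\succ k+2\succ k+4\succ\cdots$. Fix $c\in R_{k+2}$. All crossings of $c$ in this direction after lap $k$ have speed at most $|u_{k+2}(c)|<|u_k(c)|$. But recurrence provides later crossings with velocity tending to $u_k(c)$, a contradiction.

Note also that consecutive ranges share an endpoint, and one of them contains the other. If $R_k\subset R_{k-1}\cap R_{k+1}$, then

$$R_{k-1}\cap R_{k+1}=R_k, \tag{7}$$

because the two neighbors share opposite endpoints with $R_k$.

*Step 3: periodic case.* Step 2 applied to $v(-t)$ excludes $k\prec k+2$ as well. Let $B_0=(c_-,c_+)$ and take a noncritical level $c\in B_0$. The cycle makes at least two excursions above $c$ and two below. Since $c_\pm\notin B$, at most one excursion exceeds $c_+$ and at most one goes below $c_-$.

Choose an upper excursion that does not exceed $c_+$. One of its two neighbors does not go below $c_-$, and the lap joining them has its range in $B_0$. Among all laps with range in $B_0$, let $k$ have the shortest range. Then $R_k\subset R_{k\pm1}$, so laps $k-1$ and $k+1$ are ordered. Both orders have been excluded.

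*Step 4: nonperiodic case.* Now all ranges lie in $B_0$. Suppose that $R_k\subsetneq R_{k-1}$. If $R_k\subset R_{k+1}$, Steps 1 and 2 give $k-1\prec k+1$, and (7) gives $R_{k-1}=R_k$, which is false. Hence $R_{k+1}\subsetneq R_k$, and so on forever. The solution then never returns near the start of lap $k-1$, contrary to recurrence.

Therefore $R_{k-1}\subset R_k$ for all $k$, and so $k\prec k+2$ for all $k$. The speeds of successive rising crossings of a fixed level increase strictly. This again contradicts recurrence. ∎

## 3. Neural network map

In this section $f$ is analytic. Constants $C$ may depend on the model, the trajectory, the noise variance and the fixed sets below. They do not depend on the data accuracy, the sample size or the network width.

The network has one input, $m$ hidden units and three outputs:

$$
\hat F_k(v)=W_{k0}+\sum_{j=1}^mW_{kj}\tanh(v-b_j),\qquad \tanh b_j=\zeta_j=\frac{j}{2m^2}. \tag{8}
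$$

Only the weights $W$ are trained. The network defines the system

$$
\dot x=\hat X(x)=\bigl(x_2-\hat F_2(x_1),\;x_3-\hat F_1(x_1),\;-\hat F_0(x_1)\bigr). \tag{9}
$$

Its first coordinate obeys (5) with $\hat f=(\hat F_0,\hat F_1',\hat F_2')$, so its eigenvalues are given by (6). The explicit recurrent map $x\mapsto x+\Delta t\,\hat X(x)$ has the same fixed points, with multipliers $1+\Delta t\,\mu$. We state the results for (9), which makes them independent of $\Delta t$.

The training signal is a smooth function $\hat v$ on a fixed window $[0,T]$ such that

$$
\|\hat v-v\|_{C^6[0,T]}\le\varepsilon . \tag{10}
$$

No derivatives need to be measured to obtain it.

**Lemma 2.** *Let $V(iT/N)$, $i=1,\dots,N$, be observed with independent centered Gaussian errors of variance $\sigma^2$. Let $\hat V$ be the least squares polynomial of degree $\nu=\lceil\ln^2N\rceil$. For large $N$, with probability at least $1-1/\ln N$, the function $\hat v=\ln(\hat V-V_K)$ satisfies (10) with $\varepsilon=N^{-1/2}\ln^{28}N$.*

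*Proof.* Write $\|\cdot\|_N$ for the root mean square over the sample times. A polynomial of degree at most $\nu$ satisfies Markov's inequality $\|P'\|_\infty\le2\nu^2\|P\|_\infty/T$. Hence $|P|\ge\|P\|_\infty/2$ on an interval of length $T/(4\nu^2)$. For large $N$ this interval contains at least $N/(8\nu^2)$ sample times. It follows that $\|P\|_\infty\le6\nu\|P\|_N$ and $\|P\|_{C^6}\le C\nu^{13}\|P\|_N$.

Since $V(t)$ is analytic, its Chebyshev truncation $P_\nu$ approximates it in $C^6$ with an error exponentially small in $\nu$ [17]. Let $\Pi$ be the least squares projection and $\xi$ the noise vector. Then

$$\hat V-P_\nu=\Pi(V-P_\nu)+\Pi\xi,\qquad \mathbb E\|\Pi\xi\|_N^2=\sigma^2(\nu+1)/N.$$

With the stated probability, $\|\Pi\xi\|_N^2$ is at most $\ln N$ times its mean. In that event $\|\hat V-V\|_{C^6}\le CN^{-1/2}\ln^{27.5}N$. Taking the logarithm changes only the constant. ∎

To define the loss, fix a compact interval $K\subset U$ whose interior contains $v([0,T])$ and any other levels of interest. Take a closed filled ellipse in the open unit disc, with foci at the ends of $\tanh K$. Let $\Omega$ be its image under $\operatorname{artanh}$. The ellipse must be thin enough that $F$ is holomorphic near $\Omega$, and any such ellipse will do. The loss is

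$$
\mathcal L(W)=\bigl\|D^3\hat v+L_{\hat v}\hat f\bigr\|^2_{H^3(0,T)}+\varepsilon^2\sum_{k=0}^2\int_\Omega|\hat F_k|^2\,dA, \tag{11}
$$

where $H^3$ is the Sobolev space and $dA$ is the area element. The loss is quadratic in $W$, so training amounts to solving a linear system.

**Lemma 3.** *The loss has a unique minimizer. If (10) holds, $\varepsilon$ is small and $m\ge\ln^2(1/\varepsilon)$, then $\min\mathcal L\le C\varepsilon^2$.*

*Proof.* With $s=\tanh v$ we have $\tanh(v-b_j)=(s-\zeta_j)/(1-\zeta_js)$. By partial fractions, the outputs (8) are exactly the ratios $P(s)/Q(s)$ with $\deg P\le m$ and $Q=\prod_j(1-\zeta_js)$. Each ratio has unique weights. Hence the second term of (11) is positive definite and the minimizer is unique.

Since $\sum\zeta_j\le1/2$, we have $1/2\le|Q|\le2$ on the unit disc. Thus $Q(s)F_k(\operatorname{artanh}s)$ is bounded, uniformly in $m$, on a slightly larger confocal ellipse. A holomorphic function bounded by $M$ in a Bernstein ellipse of parameter $R$ has its $j$th Chebyshev coefficient bounded by $2MR^{-j}$ [17]. Truncating at degree $m$ and dividing by $Q$ therefore gives a network within $C\gamma^m$ of $F$ on $\Omega$, with $\gamma<1$.

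Cauchy's estimates give the same bound in $C^5(K)$. By (5) and (10), the residual of this network is $O(\varepsilon+\gamma^m)=O(\varepsilon)$ in $C^3[0,T]$. Its penalty is $O(\varepsilon^2)$. ∎

## 4. Dynamics of the neural network map

We first show that a small residual along the observed curve forces each of the three functions to be accurate.

**Lemma 4.** *Let $J\subset B$ be compact. There are $T,C,\varepsilon_0>0$ and a neighborhood $J_*$ of the zeros of $f_0$ in $J$ with the following property. If $\hat v$ is smooth and $\|\hat v-v\|_{C^4[0,T]}\le\varepsilon_0$, then every smooth triple $g$ satisfies*

$$
\|g\|_{C(J)}+\|g\|_{C^1(J_*)}\le C\|L_{\hat v}g\|_{C^2[0,T]}. \tag{12}
$$

*For a cycle, $T$ may be any number greater than the period.*

*Proof.* Write $g=(r,q,p)$, $\rho=L_{\hat v}g$ and $E=\|\rho\|_{C^2}$. At times $t_i$ with $\hat v(t_i)=c$ we have

$$
p(c)w_i+p'(c)u_i^2+q(c)u_i+r(c)=\rho_i . \tag{13}
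$$

In this proof $u_i,w_i,\rho_i$ are the values of $D\hat v,D^2\hat v,\rho$ at $t_i$. We use the divided differences $z[i,j]=(z_i-z_j)/(u_i-u_j)$. In each step we first choose a small neighborhood of a level $c_0$, and then a small $\varepsilon_0$.

*Step 1: $c_0\in B$ is not a node.* Take three laps crossing $c_0$. Their velocities at $c_0$ are distinct. For $c$ near $c_0$, the intermediate value theorem gives nearby times with $\hat v(t_i)=c$, and the $u_i$ remain uniformly separated. Solving the Vandermonde system (13) for $p',q,r$ gives

$$
|p'|+|q|+|r|\le C(|p|+E) \tag{14}
$$

near $c_0$. If no lap pauses at $c_0$, the times $t_i(c)$ are smooth. Differentiating the solution then gives the same bound for $|q'|+|r'|$.

*Step 2: $c_0$ is a node.* Label by 1 and 2 the laps with equal velocity. By Lemma 1(a), there is a lap 3 of the opposite direction that does not pause at $c_0$. The three times $t_i(c)$ are smooth, and $w_i=u_iu_i'$. From (13),

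$$
p\,w[i,3]+p'(u_i+u_3)+q=\rho[i,3],\qquad i=1,2. \tag{15}
$$

Subtracting these two equations yields

$$
d\,p'+\beta p=\psi, \tag{16}
$$

where $d=u_1-u_2$, $\beta=w[1,3]-w[2,3]$ and $\psi=\rho[1,3]-\rho[2,3]$. The $C^2$ norms of $d$ and $\beta$ are bounded, and $\|\psi\|_{C^2}\le CE$. For $\hat v=v$, at $c_0$,

$$
d=0,\qquad d'=\frac{w_1-w_2}{u_1}\ne0,\qquad \frac{\beta}{d'}=\frac{u_1}{u_1-u_3}>0 .
$$

The last sign holds because $u_1$ and $u_3$ have opposite signs. Exchange the labels 1 and 2 if necessary. Then, on a small closed interval around $c_0$, both $d'$ and $\beta$ exceed some $\beta_0>0$. Moreover, $d$ is negative at the left end and positive at the right end. These properties persist for $\hat v$ close to $v$.

On this interval, any $C^1$ solution of $d\,y'+by=z$ with $b\ge\beta_0$ obeys $\|y\|_\infty\le\|z\|_\infty/\beta_0$. Indeed, at a maximum of $y^2$, whether interior or at an end, we have $d\,yy'\ge0$ and hence $by^2\le zy$. Apply this successively to (16) and its two derivatives,

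$$
\begin{aligned}
d\,p''+(\beta+d')p'&=\psi'-\beta'p,\\
d\,p'''+(\beta+2d')p''&=\psi''-\beta''p-(2\beta'+d'')p'.
\end{aligned}
$$

We obtain $\|p\|_{C^2}\le CE$. Equations (15) and (13) then give $\|q\|_{C^1}+\|r\|_{C^1}\le CE$ near $c_0$.

*Step 3: $c_0$ is a cusp attached to a component $B_0$.* Suppose the extremum is a maximum, the other case being symmetric. The corresponding maximum of $\hat v$ is at a nearby level $\hat c$. Fix a small $\delta>0$ with $c_0-\delta\in B_0$.

For $c\in[c_0-\delta,\hat c)$, take $t_1,t_2$ on the two sides of this maximum. Take $t_3$ on a lap that crosses $c_0$ in the direction opposite to the pausing lap. It cannot also pause at $c_0$, so $u_3$ is separated from $u_1$ and $u_2$.

By Cauchy's mean value theorem, $w[1,2]$ and $\rho[1,2]$ are values of $D^3\hat v/D^2\hat v$ and $D\rho/D^2\hat v$ near the maximum. They are bounded by $C$ and $CE$, respectively. Newton's interpolation formula for the quadratic $p'u^2+qu+r$ now gives (14), which extends to $\hat c$ by continuity.

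Next subtract two instances of (13) at the level $\hat c$, one at the maximum and one near the pause. Near the pause, $|D\hat v|$ and $|D^2\hat v|$ are at most $\eta$, where $\eta\to0$ as $\varepsilon_0\to0$. With (14) this gives

$$|p(\hat c)|\le CE+C\eta\,(|p(\hat c)|+E).$$

Thus $|p(\hat c)|\le CE$, and Gronwall's inequality gives $|p(c_0-\delta)|\le CE$.

*Step 4: propagation.* The set $J$ meets finitely many components of $B$. By Lemma 1(c) and Steps 2 and 3, each contains a fixed level at which $|p|\le CE$. In each component, take a compact interval that contains this level and has the corresponding part of $J$ in its interior.

Finitely many neighborhoods from Steps 1 and 2 cover the interval, so (14) holds throughout it. Gronwall's inequality gives $|p|\le CE$, and (14) then bounds $p',q,r$. No lap pauses at a zero of $f_0$, so the derivative bounds of Steps 1 and 2 apply near these zeros.

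Only finitely many laps were used, which fixes $T$. For a cycle, a window longer than the period contains every phase in its interior. ∎

**Theorem 1 (uniqueness).** *Let two smooth models on $U$ have a common nonconstant recurrent solution $v(t)$. Then they coincide on $B$. If both are analytic and $v$ is not a cycle with one maximum per period, they coincide on $U$. In that case they have the same fixed points, eigenvalues and attractors.*

*Proof.* Their difference $g$ satisfies $L_vg=0$. Lemma 4 with $\hat v=v$ gives $g=0$ on $B$. In the analytic case $B$ is a nonempty open set by Lemma 1(b), so $g=0$ on $U$. ∎

Lemma 4 also applies to approximate fits. For any smooth $\hat f$, let $\hat\rho=D^3\hat v+L_{\hat v}\hat f$ be its residual. By (5) and (10), $L_{\hat v}(\hat f-f)=\hat\rho+O(\varepsilon)$ in $C^2$, and the error term does not involve $\hat f$. Therefore

$$
\|\hat f-f\|_{C(J)}+\|\hat f-f\|_{C^1(J_*)}\le C\bigl(\varepsilon+\|\hat\rho\|_{C^2}\bigr). \tag{17}
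$$

This holds for any smooth network placed in (9), whatever its depth, weights or training method. It does not require analyticity. For the network (8) we can say more.

**Theorem 2 (recovery).** *Let $f$ be analytic, and let $v$ be a nonconstant recurrent solution other than a cycle with one maximum per period. Fix a compact $J\subset B$ with nonempty interior, $T$ as in Lemma 4, and $K$ as in Section 3. Suppose that the zeros of $f_0$ in $K$ are simple and interior. There are $C,\theta>0$ such that, under (10) with small $\varepsilon$ and $m\ge\ln^2(1/\varepsilon)$, the minimizer of (11) has the following properties.*

(a) *$\|\hat f-f\|_{C(J)}\le C\varepsilon$ and $\|\hat f-f\|_{C^2(K)}\le C\varepsilon^\theta$.*

(b) *The fixed points of the network and of the true model with levels in $K$ are in one-to-one correspondence. The errors in $v_*$, in the coefficients of (6) and in all simple eigenvalues are at most $C\varepsilon$ if $v_*\in J$, and at most $C\varepsilon^\theta$ otherwise.*

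(c) *Each given hyperbolic fixed point or cycle with range in the interior of $K$ persists in (9), with the same stability type, once $\varepsilon$ is small enough. In particular, coexistence of a hyperbolic stable rest state with a hyperbolic stable bursting cycle is reproduced.*

*Proof.* Lemma 3 gives $\|\hat\rho\|_{H^3}\le C\varepsilon$ and $\|\hat F\|_{L^2(\Omega)}\le C$. Since $H^3(0,T)$ embeds in $C^2[0,T]$, the left side of (17) is at most $C\varepsilon$.

Let $\Omega'$ be the open domain defined by a smaller confocal ellipse. The mean value property and Cauchy's estimates bound $\hat f-f$ on $\Omega'$ by a constant. Take a nondegenerate closed interval $J'\subset J$. The two-constants theorem [18] says that a holomorphic function bounded by $M$ on $\Omega'$ and by $M\varepsilon$ on $J'$ is bounded at $z$ by $M\varepsilon^{\omega(z)}$. Here $\omega$ is the harmonic measure of $J'$ in $\Omega'\setminus J'$, extended by 1 on $J'$.

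On a compact complex neighborhood of $K$ in $\Omega'$, the function $\omega$ has a positive lower bound $\theta$. Cauchy's estimates complete the proof of (a).

A $C^1$-small change of $f_0$ on $K$ preserves its simple interior zeros and creates no others. Each zero moves by at most a constant times the size of the change near it. The coefficients of (6) involve only $f_2,f_1,f_0'$, and simple roots depend smoothly on coefficients. Thus (b) follows from (17) on $J_*$ and from (a) elsewhere.

By (a), the two vector fields in the coordinates $(v,u,w)$ are $C^1$-close on compact sets with $v\in K$. Hyperbolic fixed points and cycles persist under such perturbations, which proves (c). ∎

**Corollary.** *Take $N$ noisy voltage samples, as in Lemma 2, from a window longer than one period of a cycle with at least two maxima. Under the assumptions of Theorem 2, a network with $\lceil\ln^2N\rceil$ hidden units recovers the fixed-point voltages and simple eigenvalues with probability tending to one. The error is $O(N^{-1/2}\ln^{28}N)$ for fixed points in $B$, and at most $N^{-\theta/2+o(1)}$ for the others in $K$. No estimator attains error $o(N^{-1/2})$ uniformly over nearby models.*

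*Proof.* The upper bounds follow from Lemma 2 and Theorem 2, with $J$ containing the fixed-point levels in $B$. The training itself does not use $B$ or $J$.

For the lower bound, put $\delta=N^{-1/2}$. The function $v((1+\delta)t)+\delta$ solves another analytic model. Its fixed-point levels are shifted by $\delta$ and its eigenvalues are multiplied by $1+\delta$. The mean of each sample changes by $O(\delta)$, so the Kullback-Leibler divergence between the two data distributions is bounded by a constant $\alpha$. Every test between them errs with probability at least $e^{-\alpha}/4$ under one of the two [19]. An estimator with error $o(\delta)$ in probability would contradict this. ∎

The dependence on the parameter $V_S$ of [3] can also be recovered from one trace if $\lambda_1,\lambda_2$ are known. Relations (4) then determine $h_2$ up to a constant. Regard $h_2$ as a function of $V$. Raising $V_S$ by $\delta$ translates $S_\infty$, so it subtracts $\Delta$ from $F_1$ and $\lambda_1\Delta$ from $F_0$, where

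$$\Delta(V)=h_2(V-\delta)-h_2(V).$$

The unknown constant cancels. The shifted model is therefore recovered with error $O(\varepsilon^\theta)$ wherever both $V$ and $V-\delta$ correspond to levels in $K$.

We now show that repeated crossings are necessary.

**Theorem 3 (spiking).** *Let $v$ be a cycle that takes the value $c_0$ exactly twice per period, with nonzero velocities.*

(a) *Any smooth change of $f_2$ supported sufficiently near $c_0$ can be compensated by changes of $f_1,f_0$ so that $v(t)$ remains a solution. If $f_0(c_0)=0$, this can be done so that the fixed point stays at $c_0$ and the sum and product of its eigenvalues take any prescribed real values.*

(b) *If $f$ is analytic and $\dot v$ has only two zeros per period, the same freedom of sum and product holds among models analytic on a neighborhood of the range of $v$.*

*Proof.* Let $p$ be the change of $f_2$. The rising and falling laps have $u_1>0>u_2$ near $c_0$. Put $\varphi_i=pw_i+p'u_i^2=u_i(pu_i)'$ and $d=u_1-u_2$. The two equations $\varphi_i+qu_i+r=0$ have the smooth solution

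$$
q=-\frac{\varphi_1-\varphi_2}{u_1-u_2},\qquad r=\frac{u_1u_2}{d}\,(pd)' .
$$

Hence $v$ also solves the model $f+(r,q,p)$. Choose $(pd)'(c_0)=0$, so that $r(c_0)=0$. The values of $pd$ and $(pd)''$ at $c_0$ remain free, and therefore so do $p(c_0)$ and $r'(c_0)$. By (6), the new sum is $-f_2-p$ and the new product is $-f_0'-r'$, both evaluated at $c_0$. This proves (a).

For (b), let $p$ be the quadratic polynomial with the required value and two derivatives at $c_0$. Then $q,r$ are analytic inside the range of $v$. Near an extremum there is an analytic time coordinate $s$ with $v=M\mp s^2$, and the two laps correspond to $s$ and $-s$.

The numerator and denominator of $q$ are odd in $s$, and the denominator has a simple zero. Thus $q$ is even and analytic in $s$. So is $r=-[\varphi_1+\varphi_2+q(u_1+u_2)]/2$. Both therefore extend analytically in $v$ across $M$. ∎

A positive product forces a positive real eigenvalue. A spiking trace therefore cannot certify that a rest state within its voltage range is stable. In [3] the learned eigenvalues deteriorate in the spiking regime, and the authors conjecture that the time step is responsible. Their data include the gates, so Theorem 3 does not decide that conjecture. It shows that voltage data face an obstruction that no time step removes.

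Finally, we drop the assumption that the coordinate $v$ is known.

**Theorem 4 (unknown observation function).** *Let $f$ be analytic. Let the recurrent solution $v$ be nonperiodic, or a cycle with four rising laps crossing a common level. Suppose $H$ is analytic on $U$, $H'$ has no zeros, and $H(v(t))$ solves an analytic model on $H(U)$. Then $H$ is affine, and the two models coincide after this affine change of variable.*

*Proof.* Put $\kappa=H''$ and suppose that $\kappa\not\equiv0$. We have $D^3H(v)=H'D^3v+3\kappa uw+\kappa'u^3$. Insert this in the equation for $H(v)$ and eliminate $D^3v$ by (5). Along the trajectory,

$$
(3\kappa u+e_3)w+\kappa'u^3+e_2u^2+e_1u+e_0=0,
$$

with coefficients $e_j$ analytic in $v$. Where $\kappa\ne0$, polynomial division turns this into

$$
(u-u_0)(w+A_2u^2+A_1u+A_0)=Z,\qquad A_2=\frac{\kappa'}{3\kappa}. \tag{18}
$$

The functions $u_0,A_j,Z$ of $v$ are analytic away from the zeros of $\kappa$.

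Eight laps cross a common level, and any two of them have equal velocities only at isolated levels. We can thus choose an interval on which $\kappa\neq0$ and seven laps have distinct nonzero velocities different from $u_0$. On these laps

$$w=\Phi(v,u)=-A_2u^2-A_1u-A_0+\frac{Z}{u-u_0}.$$

Differentiating in time and using (5) gives

$$
u\Phi_v+\Phi\Phi_u+f_2\Phi+f_2'u^2+f_1u+f_0=0 .
$$

Multiplied by $(u-u_0)^3$, the left side is a polynomial in $u$ of degree at most six. It has seven roots, so it vanishes identically. Its value at $u_0$ is $-Z^2$, whence $Z=0$. Its leading coefficient gives $A_2'=2A_2^2$, that is,

$$3\kappa\kappa''=5(\kappa')^2 .$$

By analyticity this identity holds on $U$. A zero of $\kappa$ of order $l\ge1$ would require $3l(l-1)=5l^2$, which is impossible. Hence the $A_j$ are analytic on all of $U$.

The expression $w+A_2u^2+A_1u+A_0$ is then analytic in time. It vanishes on an interval, so it vanishes always, and $w$ is a function of $(v,u)$ along the trajectory. This contradicts the existence of a node or cusp from Lemma 1. Therefore $H$ is affine. An affine change preserves the form (5), and Theorem 1 completes the proof. ∎

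Under these hypotheses the voltage also determines $V_K$, since $\ln(V-\tilde V_K)$ is affine in $\ln(V-V_K)$ only when $\tilde V_K=V_K$. The theorem covers the observable $S(t)$ used in [4] as well, provided $\lambda_2$ is known and $S_\infty'\ne0$. Indeed, $S+\dot S/\lambda_2=S_\infty(V)$ is then a monotone analytic function of $v$.

## 5. Conclusion

For models of the form (1), the discovery of a fixed point from oscillations, observed numerically in [3, 4], can be guaranteed from the voltage alone. A recurrent trajectory with more than one distinct spike must meet itself in the $(v,\dot v)$ plane. This intersection fixes one coefficient of the model at one level, and the repeated crossings then determine all three coefficients across the band. A network with convex training recovers the fixed points, their eigenvalues and the bistability. In the band its convergence rate is optimal up to logarithms. Simple spiking admits no such guarantee.

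The guarantees use the structure of (1), namely two gates with constant relaxation rates and a common reversal potential. They do not apply to the unstructured network of [3]. Fixed points are recovered in the coordinates $(v,\dot v,\ddot v)$, because voltage alone does not fix the scale or offset of the gates.

That the parameter values of [3] produce bursting is taken from the computations reported there. We have not determined whether their fixed point lies in the band, which affects only the rate in Theorem 2. No computations were performed, and the constants, which may be large for stiff systems, have not been evaluated. Models with more gates or voltage-dependent relaxation rates remain to be studied.
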